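\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Sk}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bx}[3]{\node[draw,fill=white,minimum width=#1] at (#2) {$#3$};}

\title{Steinberg skein identities in all Lie types and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higgins and Tambe found skein identities relating Jones-Wenzl projectors to Chebyshev threadings at complex roots of unity. We prove such identities for the clasps of every simple Lie algebra, at roots of unity of every order, over every commutative Noetherian ring. We also prove the converse: an identity of this shape holds only at a Steinberg weight, and it forces a cyclotomic equation in the ground ring. For $\mathfrak{sl}_2$ we compute every partial closure of every Jones-Wenzl projector at generic $q$.
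\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra. The skein module $\Sk(M)$ of an oriented $3$-manifold $M$ is spanned by ribbon graphs colored by tilting modules of the quantum group of $\mathfrak g$, modulo the relations that hold in a ball. For $\mathfrak{sl}_2$ it is the Kauffman bracket skein module, and for $\mathfrak{sl}_d$ it is the skein module of the webs of \cite{CKM14}; see \cite{Eli15}. In higher rank the role of the Jones-Wenzl projectors $JW_k$ is played by Kuperberg's clasps $P_\lambda$ \cite{Kup96}.

Suppose $q^2\in\C$ has order $n$. Higgins and Tambe \cite{HT25} proved that closing $n$ strands of $JW_{2n-1}$ along a knot gives $JW_{n-1}$ next to the same knot threaded by the Chebyshev polynomial $T_n$. This threading is the Frobenius image of the knot in the sense of Bonahon-Wong \cite{BW16}. They proved companion identities for arcs and for $JW_{n-1+kn}$, and interpreted them as skein versions of the Steinberg tensor product formula \cite{Lus89,AW92}. Their proofs start from an explicit expansion of $JW_{2n-1}$. They suggested an extension to $\mathrm{SL}_d$, where Frobenius threadings are studied in \cite{BH24,Hig25,KLW25}.

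In this paper we determine all identities of this kind, for every $\mathfrak g$ and in every characteristic. No expansion of a clasp is needed. We use instead the observation that a bundle of strands running between two clasps can be replaced by any other bundle with the same highest weight, tilting or not.

\subsection{Main results}

Let $\alpha_i,\omega_i$ $(i\in I)$ be the simple roots and fundamental weights, $\Lambda\supset\Lambda^+$ the weights and dominant weights, $W$ the Weyl group, and $\rho=\sum\omega_i$. Write $\xi_i=\langle\xi,\alpha_i^\vee\rangle$ and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, and let $\chi_\lambda$ be the Weyl character. Put $d_i=(\alpha_i,\alpha_i)/2$, with $d_i=1$ for short roots. The ground ring $R$ is any nonzero commutative Noetherian ring with a unit $q$ and a choice of the fractional power of $q$ needed for the braiding. Put $q_i=q^{d_i}$, and let $\Phi_m$ be the $m$th cyclotomic polynomial.

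We call $\sigma=\sum(n_i-1)\omega_i\in\Lambda^+$ a \emph{Steinberg weight} if, for all $i,j$,
\[
\text{(S1)}\quad \Phi_{n_i}(q_i^2)=0\text{ in }R,\qquad\qquad\text{(S2)}\quad n_i\mid a_{ij}n_j .
\]
For instance, if $\Phi_n(q^2)=0$ we may take $n_i=n/\gcd(n,d_i)$. A complex root of unity has exactly one Steinberg weight. A root of unity in a field of characteristic $p$ has infinitely many. Put $\Lambda_\sigma=\bigoplus\Z n_i\omega_i$ and $\Lambda_\sigma^+=\Lambda_\sigma\cap\Lambda^+$. Let $G^\sigma$ be the simply connected Chevalley group with simple roots $n_i\alpha_i$ and weight lattice $\Lambda_\sigma$, and let $\psi_\mu$ be its Weyl character of highest weight $\mu$.

For $\lambda,\mu\in\Lambda^+$ and $f\in R[\Lambda]^W$, consider the \emph{loop identity}
\begin{equation}\label{loop}
\begin{tikzpicture}[baseline=-.5ex,very thick]
\draw (0,-1)--(0,1) node[above]{$\lambda$};
\bx{8mm}{0,0}{P_\lambda}
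\draw (1.4,0) ellipse (.45 and .75);
\draw[thin] (1.4,0) circle (.07);
\node at (1.4,1.05) {$f$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=-.5ex,very thick]
\draw (0,-1)--(0,1) node[above]{$\lambda$};
\draw[rounded corners=8pt] (.6,-.75) rectangle (1.9,.75);
\bx{13mm}{.3,0}{P_{\lambda+\mu}}
\draw[thin] (1.45,0) circle (.07);
\node at (1.25,1) {$\mu$};
\end{tikzpicture}
\end{equation}
and the \emph{arc identity}
\begin{equation}\label{arc}
\begin{tikzpicture}[baseline=-.5ex,very thick]
\draw (0,-1.1)--(0,1.1) node[above]{$\lambda$};
\draw (1,-1)--(1,1);
\bx{8mm}{0,0}{P_\lambda}
\bx{6mm}{1,1}{\,}\bx{6mm}{1,-1}{\,}
\node at (1.25,0) {$\mu$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=-.5ex,very thick]
\draw (0,-1.1)--(0,1.1) node[above]{$\lambda$};
\draw (1,-1)--(1,1);
\bx{16mm}{.5,0}{P_{\lambda+\mu}}
\bx{6mm}{1,1}{\,}\bx{6mm}{1,-1}{\,}
\node at (1.25,.57) {$\mu$};\node at (1.25,-.6) {$\mu$};
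\end{tikzpicture}\ .
\end{equation}
A strand labeled $\mu$ is a tilting bundle of highest weight $\mu$, such as $\mu$ parallel strands for $\mathfrak{sl}_2$; see Section \ref{sec:clasps}. In \eqref{loop} this bundle is closed along an arbitrary framed knot $K$, and the left side contains the threading $K^{[f]}$. In \eqref{arc} the blank boxes are arbitrary clasps, whose other strands are not drawn.

\begin{theorem}[Theorems \ref{existence} and \ref{identities}]\label{A}
Let $\sigma$ be a Steinberg weight and $\mu\in\Lambda_\sigma^+$. The clasp $P_\sigma$ exists. The clasp $P_{\sigma+\mu}$ exists if and only if the Weyl module of $G^\sigma$ of highest weight $\mu$ is simple over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$. Whenever it exists, \eqref{loop} and \eqref{arc} hold in every oriented $3$-manifold, with $\lambda=\sigma$ and $f=\psi_\mu$.
\end{theorem}

The existence condition is automatic if $R\supset\mathbb Q$, or if $\mu$ is minuscule for $G^\sigma$. The case $\mathfrak g=\mathfrak{sl}_2$, $R=\C$, $\mu=n\omega_1$ is \cite[Theorem 1.1]{HT25}. For $\mathfrak{sl}_d$ we may take $\sigma=(n-1)\rho$ and $\mu=n\omega_k$. Then $\psi_\mu$ is the power elementary polynomial $e_k(y_1^n,\dots,y_d^n)$ of \cite{BH24}, and the identities hold over the cyclotomic integers for all $n$ and $d$.

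The range of Theorem \ref{A} cannot be enlarged, even over rings with nilpotents.

\begin{theorem}[Theorem \ref{converse}]\label{B}
Let $\lambda,\mu$ be nonzero dominant weights such that $P_\lambda$ and $P_{\lambda+\mu}$ exist. The loop identity holds for some $f$ if and only if the arc identity holds, if and only if $\lambda$ is a Steinberg weight and $\mu\in\Lambda_\lambda$.
\end{theorem}

In Section \ref{sec:thick} we extend the thick Jones-Wenzl identities \cite[Theorem 1.3]{HT25} to the same generality. There we also replace $P_\sigma$ by any tilting module in the tensor ideal that it generates.

For $\mathfrak{sl}_2$ we can say what takes the place of \eqref{loop} when it fails. Let $Z_{a,b}$ be $JW_{a+b}$ with its $b$ rightmost strands closed around a puncture, and let $x$ be a small loop around the puncture. Let $D_j$ consist of two copies of $JW_a$ joined by $a$ vertical strands, of which $a-j$ pass to the left of the puncture and $j$ to the right.

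\begin{theorem}[Theorem \ref{generic}]\label{C}
For generic $q$ and all $a\ge0$,
\[
\sum_{b\ge0}\qb{a+b}{a}Z_{a,b}\,z^b=\frac{\sum_{j=0}^a\qb aj z^jD_j}{\prod_{i=0}^a\bigl(1-q^{a-2i}xz+q^{2(a-2i)}z^2\bigr)} .
\]
\end{theorem}

The loop identity of \cite{HT25} is the coefficient of $z^n$ for $a=n-1$, specialized at a root of unity. We do not obtain an analogue of Theorem \ref{C} in higher rank.

The algebraic statements in Section \ref{sec:root} are forms of the Steinberg tensor product theorem. Over fields this is known under various hypotheses; see \cite{Lus89,AW92}, and \cite{Neg23} for arbitrary roots of unity in characteristic zero. We include proofs because we need ground rings and all orders of $q$.

\section{Quantum binomial coefficients and Weyl characters}

We write $[k]$ and $\qb mk$ for the symmetric quantum integers and binomial coefficients, with a subscript $i$ when the parameter is $q_i$. If $\Phi_n(q^2)=0$, then for $h\in\Z$ and $r,s\geq0$ we have
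\begin{equation}\label{lucas}
\qb{hn}{r}=0\quad\text{if }n\nmid r,\qquad\qb{hn}{sn}=q^{n^2s(h-s)}\binom hs .
\end{equation}
It suffices to check this over $\C$, where it is \cite[34.1.2]{Lus93}. The following partial converse is known; compare \cite{Haz24}.

\begin{lemma}\label{binomial}
If $n\ge2$ and $\qb nr=0$ in $R$ for $0<r<n$, then $\Phi_n(q^2)=0$.
\end{lemma}

\begin{proof}
We may assume $R$ is local. The set $C$ of those $m$ for which $\Phi_m(q^2)$ is not a unit is empty, a singleton, or of the form $\{\ell,\ell p,\ell p^2,\dots\}$. Up to a power of $q$,
\[
\qb nr=\prod_m\Phi_m(q^2)^{\lfloor n/m\rfloor-\lfloor r/m\rfloor-\lfloor(n-r)/m\rfloor}.
\]
Let $r$ be the largest element of $C\cup\{1\}$ below $n$. Each $m\in C\setminus\{n\}$ divides $r$ or exceeds $n$, so its exponent is $0$. The exponent of $\Phi_n$ is $1$. Thus $\qb nr$ is a unit times $\Phi_n(q^2)$.
\end{proof}

Suppose $\sigma$ satisfies (S2). This says that $n_j\alpha_j\in\Lambda_\sigma$ for all $j$, so $\Lambda_\sigma$ is $W$-stable. It also implies that $n_i$ depends only on the length of $\alpha_i$. When there are two lengths,
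\begin{equation}\label{ratio}
n_{\rm short}/n_{\rm long}\in\{1,\kappa\},\qquad\kappa=\max d_i\in\{2,3\}.
\end{equation}
Hence the Cartan matrix $(a_{ij}n_j/n_i)$ of $G^\sigma$ is that of $\mathfrak g$ or its transpose. The Weyl group of $G^\sigma$ is $W$ and the sum of its fundamental weights is $\sigma+\rho$. Weyl's formula therefore gives
\begin{equation}\label{psi}
\chi_\sigma\psi_\mu=\chi_{\sigma+\mu}\qquad(\mu\in\Lambda_\sigma^+).
\end{equation}
We need a converse to \eqref{psi}. Its proof uses cofactor expansions of Weyl numerators, as in Rajan's work on factorizations of characters \cite{Raj04,Raj14}.

\begin{lemma}\label{divisibility}
Let $\lambda,\mu\in\Lambda^+$ with $\mu\ne0$, and put $n_i=\lambda_i+1$. If $\chi_\lambda$ divides $\chi_{\lambda+\mu}$ in $\Z[\Lambda]$, then $n_i\mid\mu_i$ and $n_i\mid a_{ij}n_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Put $\eta=\lambda+\rho$, $\theta=\eta+\mu$ and $x_i=e^{-\alpha_i}$. For $J\subset I$ let $A^J_\eta=\sum_{w\in W_J}(-1)^we^{w\eta-\eta}$. This is a polynomial in the $x_i$ with constant term $1$, so $A^I_\theta=GA^I_\eta$ for a polynomial $G$. Setting variables equal to zero gives the same divisibility for every subdiagram. A single node gives $n_i\mid\mu_i$.

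Fix $k$ and let $J=I\setminus\{k\}$. The $x_k$-degree of $e^{w\eta-\eta}$ is $\langle\eta,\omega_k^\vee-w^{-1}\omega_k^\vee\rangle$. It is $0$ on $W_J$, equals $n_k$ on $W_Js_k$, and is larger otherwise. Thus $A^I_\eta=A^J_\eta-x_k^{n_k}A^J_{s_k\eta}+\cdots$, and similarly for $\theta$. Let $G_0,G_1$ be the coefficients of $x_k^0,x_k^{n_k}$ in $G$. Then
\begin{equation}\label{cofactor}
G_0A^J_\eta=A^J_\theta,\qquad G_1A^J_\eta=G_0A^J_{s_k\eta}-\delta_{\mu_k,0}A^J_{s_k\theta}.
\end{equation}

Suppose $I=\{i,k\}$, and set $x_i$ equal to a primitive $n_i$th root of unity $\zeta$. Then $G_0=\theta_i/n_i$, and \eqref{cofactor} becomes
\[
0=(\theta_i/n_i-\delta_{\mu_k,0})(1-\zeta^{-a_{ik}n_k}).
\]
The first factor is nonzero because $\mu\neq0$. Hence $n_i\mid a_{ik}n_k$, which settles rank two.

Now induct on the rank, and let $i,j$ be adjacent. If $(\mu_i,\mu_j)\ne0$, restrict to $\{i,j\}$. Otherwise take a node $k$ with $\mu_k\ne0$ nearest to this edge, and restrict to the smallest connected subdiagram containing $i,j,k$. Now $J$ is connected and $\mu$ vanishes on it. So $G_0=1$, and \eqref{cofactor} shows that $A^J_\eta$ divides $A^J_{s_k\eta}$. The weight $s_k\eta-\eta=-n_k\alpha_k$ is dominant and nonzero on $J$, so the inductive hypothesis applies.
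\end{proof}

\section{Tilting modules and clasps}\label{sec:clasps}

Let $\dot U$ be Lusztig's modified quantum group over $R$, with weight idempotents $1_\xi$ and divided powers $E_i^{(r)},F_i^{(r)}$, which generate $U^+,U^-$. Divided powers of $E_i$ and $F_j$ commute for $i\ne j$, and \cite[23.1.3]{Lus93}
\begin{equation}\label{EF}
E_i^{(a)}F_i^{(b)}1_\xi=\sum_s\qb{\xi_i+a-b}{s}_iF_i^{(b-s)}E_i^{(a-s)}1_\xi .
\end{equation}
Our modules are sums of their weight spaces and are finitely generated over $R$. Those that are projective over $R$ form a ribbon category $\cC$. The ribbon structure may be twisted by a central sign, as is done for the Kauffman bracket.

A weight vector is \emph{singular} if it is killed by all $E_i^{(r)}$ with $r>0$. The Weyl module $\Delta(\lambda)$ is the universal module generated by a singular vector $v_\lambda$ of weight $\lambda$. It is free with character $\chi_\lambda$, and is also generated under $U^+$ by a lowest weight vector. Put $\nabla(\lambda)=\Delta(-w_0\lambda)^*$. Its singular vectors are the multiples of a highest weight vector, again denoted $v_\lambda$. Let $c_\lambda:\Delta(\lambda)\to\nabla(\lambda)$ be the map preserving $v_\lambda$, and let $L(\lambda)$ be its image. Over a field $L(\lambda)$ is simple.

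A \emph{Weyl filtration} has factors $\Delta(\lambda)\otimes_RH$ with $H$ finitely generated projective. A module $T\in\cC$ is \emph{tilting} if $T$ and $T^*$ have Weyl filtrations. We use the following standard facts.
\begin{enumerate}
\item[(F1)] A tensor product of Weyl modules has a Weyl filtration \cite[Ch.~27]{Lus93}, \cite{Kan98}. Hence tilting modules form a ribbon subcategory $\cT\subset\cC$.
\item[(F2)] For a finite saturated set $\Gamma\subset\Lambda^+$, the modules with weights in $W\Gamma$ are the modules over a generalized $q$-Schur algebra $S_\Gamma$. This algebra is free of finite rank and split quasi-hereditary, with standard modules $\Delta(\lambda)$, $\lambda\in\Gamma$ \cite[Ch.~29]{Lus93}, \cite{Dot03,DG10}.
\item[(F3)] By the theory of such algebras \cite[\S4.1]{Rou08}, projective $S_\Gamma$-modules have Weyl filtrations, standard modules have finite projective dimension, and $\operatorname{Ext}^{>0}$ vanishes between tilting modules. Each $\Delta(\lambda)$ embeds in a tilting module $T(\lambda)$, with a quotient that has a Weyl filtration with highest weights less than $\lambda$.
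\end{enumerate}

A \emph{bundle of weight $\lambda$} is a module $N\in\cC$ with all weights $\le\lambda$, together with a vector $v_N$ that is a basis of $N_\lambda$. Tensor products of bundles are bundles. There are unique maps
\[
\Delta(\lambda)\xrightarrow{\ \iota_N\ }N\xrightarrow{\ \pi_N\ }\nabla(\lambda)
\]
preserving the distinguished vectors, and $\pi_N\iota_N=c_\lambda$. If $g:N\to N'$ sends $v_N$ to $v_{N'}$, uniqueness gives
\begin{equation}\label{natural}
g\iota_N=\iota_{N'},\qquad\pi_{N'}g=\pi_N .
\end{equation}

We say that the \emph{clasp $P_\lambda$ exists} if $c_\lambda$ is invertible. Equivalently, $\Delta(\lambda)$ is simple over every $R/\mathfrak m$. We then write $V_\lambda$ for the tilting module $\Delta(\lambda)\cong\nabla(\lambda)$. For any two bundles $N,N'$ of weight $\lambda$ we put
\[
P_\lambda=\iota_{N'}c_\lambda^{-1}\pi_N:N\to N' .
\]
For $N=N'$ this is an idempotent with image $V_\lambda$. On $k$ strands for $\mathfrak{sl}_2$ it is $JW_k$.

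\section{Skein modules and threadings}

For an $R$-linear ribbon category $\mathcal A$, let $\Sk_{\mathcal A}(M)$ be the span of $\mathcal A$-colored ribbon graphs in $M$, modulo the relations given by evaluation in balls \cite{GJS23}. Put $\Sk(M)=\Sk_\cT(M)$. We allow a fixed set of endpoints on $\partial M$, always with tilting colors.

Write $K^N$ for a framed oriented knot $K$ colored by $N$, and put $\ch N=\sum_\xi\operatorname{tr}(1_\xi|N)e^\xi\in R[\Lambda]$. The elements $\ch T(\lambda)$ form a basis of $R[\Lambda]^W$. The \emph{threading} of $f=\sum r_\lambda\ch T(\lambda)$ along $K$ is $K^{[f]}=\sum r_\lambda K^{T(\lambda)}$.

The next lemma allows non-tilting colors. It combines the standard resolution of modules by tilting complexes with the idea of the Hopf trace formula. Tilting resolutions are used for a related comparison of coends in \cite{Div26}.

\begin{lemma}\label{colors}
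There is a linear map $\Sk_\cC(M)\to\Sk(M)$ that fixes every $\cT$-colored graph and replaces any knot component $K^N$ by $K^{[\ch N]}$.
\end{lemma}

\begin{proof}
Bounded complexes form a ribbon category, with Koszul signs in the braiding and the termwise twist. Tensor products and duals are exact on $\cC$, so $K^b(\cT)\to D^b(\cC)$ is a ribbon functor. We claim it is an equivalence. This can be checked over each $S_\Gamma$.

By (F3) the functor is fully faithful. By induction on $\lambda$, its essential image contains all $\Delta(\lambda)\otimes H$, hence all projective $S_\Gamma$-modules. The bimodule $S_\Gamma$ is filtered by tensor products of left and right standard modules, so it has a finite resolution by projective bimodules. Tensoring this resolution with a module $N$ that is projective over $R$ gives a finite projective resolution of $N$. This proves the claim, and we obtain a map $\Sk_\cC(M)\to\Sk_{K^b(\cT)}(M)$.

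Now take a graph colored by complexes of tilting modules and chain maps. Each choice of a degree for every edge gives a $\cT$-colored graph. Multiply it by the sign obtained by evaluating the underlying abstract graph in graded lines, with the Koszul symmetry and trivial twist. Then sum over all choices. This state sum respects evaluation in balls, because its signs are those defining the ribbon structure on complexes.

We check that the sum vanishes when a coupon is null-homotopic. We may assume $M$ is connected. Put a coupon on each circle, move all coupons into one ball, and merge them. We get a single null-homotopic coupon
\[
dh:R\to Z\otimes(C_1^*\otimes C_1)\otimes\dots\otimes(C_m^*\otimes C_m).
\]
Here $Z\in\cT$ runs to $\partial M$, and the $j$th edge joins $C_j^*$ to $C_j$. Write $d=\sum d_j$, where $d_j$ acts on $C_j^*\otimes C_j$. In the state sum for $d_jh$, the differential of $C_j$ is inserted at one end or the other of the $j$th edge. Sliding it along the edge matches these terms in pairs. The two signs in each pair are opposite: they are the signs that make the evaluation $C_j^*\otimes C_j\to R$ a chain map. So the state sum defines a map $\Sk_{K^b(\cT)}(M)\to\Sk(M)$.

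The composite fixes $\cT$-colored graphs. It sends $K^N$ to $\sum(-1)^rK^{T^r}$, where $T^\bullet$ is a tilting complex representing $N$. This expression and $K^{[\ch N]}$ are both additive on exact triangles. They agree on the modules $T(\lambda)\otimes H$, which generate $D^b(\cC)$, so they agree for every $N$.
\end{proof}

An edge \emph{runs between clasps} if it starts as a factor of the target of a clasp and ends as a factor of the source of a clasp, this target and source being tensor products of bundles. The two clasps may coincide.

\begin{lemma}\label{recolor}
Suppose an edge colored by a bundle $Y$ of weight $\mu$ runs between clasps. The class of the graph in $\Sk_\cC(M)$ does not change if $Y$ is replaced by another bundle of weight $\mu$.
\end{lemma}

\begin{proof}
By \eqref{natural},
\[
\iota_{A\otimes Y\otimes B}=(1\otimes\iota_Y\otimes1)\,\iota_{A\otimes\Delta(\mu)\otimes B},\qquad
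\pi_{A'\otimes Y\otimes B'}=\pi_{A'\otimes\nabla(\mu)\otimes B'}(1\otimes\pi_Y\otimes1).
\]
Slide $\iota_Y$ along the edge until it meets $\pi_Y$. Their composite is $c_\mu$, and $Y$ no longer occurs in the graph.
\end{proof}

\section{The clasps $P_\sigma$ and $P_{\sigma+\mu}$ at a root of unity}\label{sec:root}

In this section $\sigma$ is a Steinberg weight and $\mu\in\Lambda_\sigma^+$. Put $Q_\sigma^+=\sum\Z_{\ge0}n_i\alpha_i\subset\Lambda_\sigma$. Note that $-w_0\sigma=\sigma$.

\begin{lemma}\label{support}
All weights of $L(\mu)$ lie in $\mu-Q_\sigma^+$. In particular, $E_i^{(r)}$ and $F_i^{(r)}$ vanish on $L(\mu)$ unless $n_i\mid r$.
\end{lemma}

\begin{proof}
Suppose not, and let $\xi$ be maximal among the weights of $L(\mu)$ outside $\mu-Q_\sigma^+$. There is a nonzero vector $z=F_i^{(r)}y$ of weight $\xi$ with $r>0$. The weight $\eta$ of $y$ lies in $\mu-Q_\sigma^+$, so $n_i\nmid r$ and $n_i\mid\eta_i$.

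Let $a>0$. By maximality, $E_j^{(a)}z=0$ unless $j=i$ and $a\equiv r\pmod{n_i}$. In that case expand $E_i^{(a)}F_i^{(r)}y$ by \eqref{EF}. By maximality again, $E_i^{(a-s)}y=0$ unless $s\equiv a\pmod{n_i}$. For such $s$ the coefficient $\qb{\eta_i+a-r}{s}_i$ vanishes by \eqref{lucas}. So $z$ is a singular vector of $\nabla(\mu)$ of weight $\xi\neq\mu$, a contradiction.
\end{proof}

\begin{lemma}\label{injective}
Let $N\subset\nabla(\mu)$ be a submodule killed by $E_i^{(r)}$ for all $i$ and $0<r<n_i$. Then $\pi_{\nabla(\sigma)\otimes\nabla(\mu)}$ restricts to an injection $\nabla(\sigma)\otimes N\to\nabla(\sigma+\mu)$.
\end{lemma}

\begin{proof}
Otherwise the kernel contains a singular vector $z\ne0$. By adjunction, $z$ is a nonzero $U^+$-linear map $\nabla(\sigma)^*\to N$. Its source is generated under $U^+$ by a vector of weight $-\sigma$, and this vector is killed by $E_i^{(r)}$ for $r\ge n_i$. Its image in $N$ is therefore nonzero and singular, so it has weight $\mu$. Hence $z$ has weight $\sigma+\mu$. But our map is injective on that weight space.
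\end{proof}

\begin{lemma}\label{character}
If $R$ is a field, then $L(\mu)$ has the same weight multiplicities as the simple $G^\sigma$-module of highest weight $\mu$ over $R$.
\end{lemma}

\begin{proof}
We correct signs as in \cite[33.2]{Lus93}. Put $t_i=q_i^{n_i^2}$ and $t_{ij}=q^{n_in_j(\alpha_i,\alpha_j)}=t_i^{a_{ij}n_j/n_i}$. These are signs, with $t_{ij}=t_{ji}$ and $t_{ii}=1$. On the weight space of $\xi=\mu-\sum k_jn_j\alpha_j$ define
\[
h_i=\xi_i/n_i,\qquad A_i=t_i^{\mu_i/n_i-1}\prod_{j<i}t_{ij}^{k_j},\qquad B_i=\prod_{j>i}t_{ij}^{k_j},
\]
so that $A_iB_i=t_i^{h_i-1}$. Put
\[
e_i^{(a)}=t_i^{\binom a2}E_i^{(an_i)}A_i^a,\qquad f_i^{(b)}=t_i^{\binom b2}F_i^{(bn_i)}B_i^b .
\]
For $i\ne j$ the operators $e_i^{(a)}$ and $f_j^{(b)}$ commute, since $t_{ij}=t_{ji}$. By \eqref{lucas} and \eqref{EF}, on the weight space of $\xi$ we have
\[
e_i^{(a)}f_i^{(b)}=\sum_s\binom{h_i+a-b}{s}f_i^{(b-s)}e_i^{(a-s)} .
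\]
Indeed, the remaining power of $t_i$ in the $s$th term has the even exponent
\[
(a+b)s-s(s+1)+s(h_i+a-b-s)+s(h_i-1).
\]
These are the commutation relations of the divided powers for $G^\sigma$. They determine the scalars obtained by applying to $v_\mu$ a monomial in the $f$'s that leads to weight $\xi$, and then a monomial in the $e$'s that leads back. By Lemma \ref{support}, the rank of this matrix of scalars is $\dim L(\mu)_\xi$. The same rank computes the multiplicity of $\xi$ in the simple $G^\sigma$-module.
\end{proof}

\begin{theorem}\label{existence}
The clasp $P_\sigma$ exists. The clasp $P_{\sigma+\mu}$ exists if and only if the Weyl module of $G^\sigma$ of highest weight $\mu$ is simple over every $R/\mathfrak m$.
\end{theorem}

\begin{proof}
We may assume $R$ is a field.

\emph{Step 1: the first assertion implies the second.} By Lemmas \ref{support} and \ref{injective}, $V_\sigma\otimes L(\mu)$ has socle $L(\sigma+\mu)$. Its dual is isomorphic to $V_\sigma\otimes L(-w_0\mu)$, so its head is also $L(\sigma+\mu)$. This factor occurs only once, so $V_\sigma\otimes L(\mu)\cong L(\sigma+\mu)$. Now compare characters, using \eqref{psi} and Lemma \ref{character}.

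\emph{Step 2: linkage.} Work over any field and with any $q$. A meridian colored by $\Delta(\eta)$ gives a natural endomorphism of all modules. On a module generated by a singular vector of weight $\lambda$, it acts by the value of $\chi_\eta$ at the torus element $q^{2(\lambda+\rho,\,\cdot\,)}$, up to a sign depending only on $\eta$. The $\chi_\eta$ separate $W$-orbits in the torus. So if $L(\nu)$ is a composition factor of $\Delta(\lambda)$, then
\begin{equation}\label{linkage}
\nu+\rho=w(\lambda+\rho)+\xi,\quad\text{with } w\in W\text{ and }q_i^{2\xi_i}=1\text{ for all }i.
\end{equation}
In particular, Weyl modules are simple when $q$ is not a root of unity.

\emph{Step 3: complex parameters.} Let $\zeta$ be a complex root of unity, with Steinberg weight $\tau=\sum(m_i-1)\omega_i$. We claim that $\Delta(\sigma)$ is simple at the parameter $\zeta$ if one of $\Lambda_\sigma,\Lambda_\tau$ contains the other.

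Suppose $\Lambda_\tau\subset\Lambda_\sigma$, and let $L(\nu)$ be a composition factor of $\Delta(\sigma)$. By \eqref{linkage}, the strictly dominant weight $\nu+\rho$ lies in $\Lambda_\sigma$. Thus $\nu-\sigma$ is dominant and $\le0$, so $\nu=\sigma$. The same argument shows that $\Delta(\tau)$ is simple at $\zeta$. If instead $\Lambda_\sigma\subset\Lambda_\tau$, then $\sigma\in\tau+\Lambda_\tau^+$. The claim then follows from Step 1 for $\tau$, because classical Weyl modules are simple over $\C$.

\emph{Step 4: the first assertion.} The determinant of $c_\sigma$ is the value at $q$ of some $\delta\in\Z[\mathbf q^{\pm1}]$. By Step 2, $\delta$ vanishes only at roots of unity, in every field, including $\mathbb F_p(\mathbf q)$. So $\delta$ is a unit times a product of cyclotomic polynomials.

Suppose $\delta(q)=0$ in $R$. Then there are a complex root of unity $\zeta$ with $\delta(\zeta)=0$ and a homomorphism $\Z[\zeta]\to R$ sending $\zeta$ to $q$. With $\tau$ as in Step 3, we have $\Phi_{m_i}(q_i^2)=0=\Phi_{n_i}(q_i^2)$ in $R$. In characteristic zero this gives $m_i=n_i$. In characteristic $p$, each $m_i/n_i$ is an integral power of $p$. By \eqref{ratio}, the values of this ratio on short and long roots differ by at most one prime factor. So one cannot be greater than $1$ while the other is less than $1$. In all cases the two lattices are nested, and Step 3 contradicts $\delta(\zeta)=0$.
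\end{proof}

\section{First Steinberg skein identities}

\begin{theorem}\label{identities}
Let $\sigma$ be a Steinberg weight and $\mu\in\Lambda_\sigma^+$, and suppose $P_{\sigma+\mu}$ exists. Let $X,Y$ be tilting bundles of weights $\sigma,\mu$. Then \eqref{loop} and \eqref{arc} hold in every $\Sk(M)$, with $\lambda=\sigma$ and $f=\psi_\mu$.
\end{theorem}

\begin{proof}
Put $L=L(\mu)$. The map $V_\sigma\otimes L\to V_{\sigma+\mu}$ of Lemma \ref{injective} is injective, and its image contains the generator $v_{\sigma+\mu}$. So it is an isomorphism. It follows that $L$ is projective over $R$, hence a bundle of weight $\mu$. By \eqref{psi} the ranks of its weight spaces are given by $\psi_\mu$, so $\ch L=\psi_\mu$. The clasp on $V_\sigma\otimes L$ is the identity, and \eqref{natural} gives
\begin{equation}\label{green}
P_{\sigma+\mu}=P_\sigma\otimes1_L\quad\text{on }X\otimes L .
\end{equation}

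On the right side of \eqref{loop}, the edge colored $Y$ runs between clasps. Recolor it by $L$, using Lemma \ref{recolor}. By \eqref{green} the result is $P_\sigma$ next to $K^L$. The map of Lemma \ref{colors} turns this equality in $\Sk_\cC(M)$ into \eqref{loop}.

In \eqref{arc}, every edge colored $Y$ runs between clasps. After these edges are recolored by $L$, the two sides agree by \eqref{green}. Lemma \ref{colors} again carries the equality to $\Sk(M)$.
\end{proof}

\section{The converse}

\begin{theorem}\label{converse}
Let $X,Y$ be tilting bundles of nonzero weights $\lambda,\mu$, and suppose $P_\lambda$ and $P_{\lambda+\mu}$ exist. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $f\in R[\Lambda]^W$, the identity \eqref{loop} holds in every $M$.
\item[(b)] The identity \eqref{arc} holds in every $M$, for all blank clasps.
\item[(c)] The weight $\lambda$ is a Steinberg weight and $\mu\in\Lambda_\lambda$.
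\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{identities} shows that (c) implies (a) and (b). For the other direction, composing with clasps lets us assume $X=V_\lambda$. Let
\[
B=(1\otimes\pi_Y)P_{\lambda+\mu}(1\otimes\iota_Y):V_\lambda\otimes\Delta(\mu)\to V_\lambda\otimes\nabla(\mu).
\]
By \eqref{natural}, $B$ is the clasp between these two bundles. We show that each of (a) and (b) implies
\begin{equation}\label{split}
B=1\otimes c_\mu,
\end{equation}
and that \eqref{split} implies (c).

\emph{Assume} (a). Take $M$ to be a solid torus with the two ends of $X$ on its boundary. Cutting along a meridian disc presents $\Sk(M)$ as $\bigoplus_{T\in\cT}\operatorname{End}(X\otimes T)$ modulo the relations
\[
(1\otimes h)g=g(1\otimes h),\qquad g:X\otimes T\to X\otimes T',\quad h:T'\to T .
\]
This is the usual excision property; see \cite{GJS23}. Every $u\in\dot U$ commutes with $h$. So the ordinary partial trace
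\[
\tau_u(g)=(1\otimes\operatorname{tr}_T)\bigl((1\otimes u)g\bigr)
\]
defines a map $\Sk(M)\to\operatorname{End}_R(X)$. It sends the left side of \eqref{loop} to a scalar, so $\tau_u(P_{\lambda+\mu})$ is a scalar.

Take $u=u^-1_\mu u^+$ with $u^\pm\in U^\pm$. It acts on $Y$ by $y\mapsto\varphi(\pi_Yy)\,\iota_Y(w)$, where $w=u^-v_\mu$ and $\varphi=v_\mu^*\circ u^+$. All $w\in\Delta(\mu)$ and all $\varphi\in\nabla(\mu)^*$ arise in this way, and
\[
\tau_u(P_{\lambda+\mu})=(1\otimes\varphi)B(\,\cdot\otimes w).
\]
Since all these operators are scalars, $B=1\otimes A$ for some $R$-linear map $A$. This map preserves weights and fixes $v_\mu$. Comparing $v_\lambda$-components in $BF_i^{(r)}(v_\lambda\otimes w)=F_i^{(r)}B(v_\lambda\otimes w)$ shows that $A$ commutes with $F_i^{(r)}$. Hence $A=c_\mu$.

\emph{Assume} (b). Take $M$ to be a ball, with blank clasps $V_{\lambda+\mu}\to Y\otimes V_\lambda$ and $Y\otimes V_\lambda\to V_{\lambda+\mu}$ whose other strands end on $\partial M$. Bending the $V_\lambda$ strands turns these clasps into maps $\iota_Y\alpha$ and $\beta\pi_Y$, where
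\[
\alpha:V_{\lambda+\mu}\otimes V_\lambda^*\to\Delta(\mu),\qquad\beta:\nabla(\mu)\to V_{\lambda+\mu}\otimes V_\lambda^* .
\]
The image of $\alpha$ contains $v_\mu$, so $\alpha$ is surjective. The map $\beta$ is injective on $Rv_\mu$, so its kernel has no singular vector and is zero. The arc identity reads $(1\otimes\beta)(B-1\otimes c_\mu)(1\otimes\alpha)=0$, which gives \eqref{split}.

\emph{Assume} \eqref{split}. Put $L=L(\mu)$ and $n_i=\lambda_i+1$. Taking images in \eqref{split} gives $V_{\lambda+\mu}\cong V_\lambda\otimes L$. So the weight spaces of $L$ are projective, and at every prime their ranks are given by $\chi_{\lambda+\mu}/\chi_\lambda$. By Lemma \ref{divisibility}, $\lambda$ satisfies (S2) and $\mu\in\Lambda_\lambda$. By \eqref{psi} these ranks are the coefficients of $\psi_\mu$. In particular $F_i^{(r)}$ vanishes on $L$ for $0<r<n_i$, and for such $r$
\[
\qb{n_i}{r}_iF_i^{(n_i)}=F_i^{(r)}F_i^{(n_i-r)}=0\quad\text{on }L.
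\]

Fix $i$, and let $J$ be a shortest path in the Dynkin diagram from the support of $\mu$ to $i$. Then $\xi=\mu-\sum_{j\in J}n_j\alpha_j$ is a weight of $\psi_\mu$, so $L_\xi$ is a faithful $R$-module. It is spanned by monomials in the $F_j^{(r)}$ applied to $v_\mu$, and each monomial that acts nontrivially contains $F_i^{(n_i)}$. Hence $\qb{n_i}r_i=0$ in $R$ for $0<r<n_i$.

Lemma \ref{binomial} now gives (S1) for every $i$ with $n_i\ge2$. If some $n_i=1$, then $\lambda\ne0$ and \eqref{ratio} force $\alpha_i$ to be long and $n_{\rm short}=\kappa$. In that case $\Phi_\kappa(q^2)=0$, so $q_i^2=q^{2\kappa}=1$. This is (S1) for $i$.
\end{proof}

\section{Thick clasps and other Steinberg skein identities}\label{sec:thick}

Let $\sigma$ be a Steinberg weight and $\mu\in\Lambda_\sigma^+$, and suppose $P_{\sigma+\mu}$ exists. Following the color convention of \cite{HT25}, we call a bundle of weight $\mu$ \emph{green} if its weights lie in $\mu-Q_\sigma^+$. The bundle $L(\mu)$ is green, and so are tensor products of green bundles. Graphs with green edges define elements of $\Sk(M)$ by Lemma \ref{colors}.

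\begin{theorem}\label{thick}
Let $N$ be a green bundle of weight $\mu$. Then $\pi_N$ has image $L(\mu)$, and $\iota_N$ factors through $L(\mu)$. The composite $\widetilde P_\mu:N\to L(\mu)\to N$ is an idempotent, the \emph{thick clasp}. For every bundle $X$ of weight $\sigma$, the identity
\[
P_\sigma\otimes\widetilde P_\mu=P_{\sigma+\mu}\quad\text{on }X\otimes N
\]
holds in $\cC$, and hence inside any graph in any $\Sk(M)$.
\end{theorem}

\begin{proof}
We know that $V_\sigma\otimes L(\mu)$ maps onto $V_{\sigma+\mu}$. So Lemma \ref{injective} shows that no submodule of $\nabla(\mu)$ strictly containing $L(\mu)$ is killed by all $E_i^{(r)}$ with $0<r<n_i$. Thus $\pi_N(N)=L(\mu)$.

By duality $P_{\sigma-w_0\mu}$ exists. The same argument shows that $\iota_N^*$ and $c_\mu^*$ have the same image in $\Delta(\mu)^*=\nabla(-w_0\mu)$. Hence $\iota_N$ kills $\ker c_\mu$.

The maps $N\to L(\mu)\to N$ preserve the distinguished vectors, and their composite in the other order is the identity. The asserted identity follows from \eqref{natural} and \eqref{green}.
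\end{proof}

\begin{example}
For $\mathfrak{sl}_2$ over $\C$, a knot colored $L(n)$ is the threading of $T_n$. An edge colored $L(n)$ between clasps equals $n$ parallel strands. These are the green strands of \cite{HT25}. The thick clasp on $L(n)^{\otimes k}$ is the Frobenius image of $JW_k$, and Theorem \ref{thick} becomes their identity for $JW_{n-1+kn}$.
\end{example}

The next result is a skein version of Donkin's tensor product formula \cite{Don93}. Over a field it applies to every indecomposable tilting module $Q$ with highest weight in $\sigma+\Lambda^+$.

\begin{theorem}
Let $Q$ be a tilting direct summand of $Z\otimes V_\sigma$ for some $Z\in\cT$, and let $Y$ be a tilting bundle of weight $\mu$. There is an idempotent $P_{Q,\mu}$ on $Q\otimes Y$, with image isomorphic to $Q\otimes L(\mu)$, such that \eqref{loop} and \eqref{arc} hold with $1_Q$, $P_{Q,\mu}$, $\psi_\mu$ in place of $P_\lambda$, $P_{\lambda+\mu}$, $f$.
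\end{theorem}

\begin{proof}
Choose $j:Q\to Z\otimes V_\sigma$ with a left inverse $k$. For bundles $N,N'$ of weight $\mu$, put
\[
\gamma_{N',N}=(k\otimes1)(1_Z\otimes P_{\sigma+\mu})(j\otimes1):Q\otimes N\to Q\otimes N' .
\]
With $L=L(\mu)$, we have $\gamma_{L,L}=1$ by \eqref{green}. Lemma \ref{recolor} gives $\gamma_{L,Y}\gamma_{Y,L}=\gamma_{L,L}^2=1$. So $P_{Q,\mu}=\gamma_{Y,L}\gamma_{L,Y}$ is an idempotent with the stated image. In both identities all edges colored $Y$ run between clasps, and recoloring them by $L$ turns $P_{Q,\mu}$ into $1_{Q\otimes L}$. We conclude as in Theorem \ref{identities}.
\end{proof}

\section{Partial closures of Jones-Wenzl projectors for generic $q$}

We now work over $\mathbb Q(q)$ with crossingless diagrams in a once-punctured rectangle. A trivial loop has the value $-[2]$, and the diagrams without trivial loops form a basis. Put
\[
\phi(z)=1-xz+z^2,\qquad\Pi_a(z)=\prod_{i=0}^a\phi(q^{a-2i}z),\qquad\cD_a(z)=\sum_{j=0}^a\qb ajz^jD_j .
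\]
The Chebyshev polynomials of the second kind are given by $\sum S_b(x)z^b=1/\phi(z)$. The coefficients of $1/\Pi_a(z)$ are rescaled continuous $q$-ultraspherical polynomials. These polynomials also occur as traces of intertwiners in \cite{EK94}.

\begin{theorem}\label{generic}
For all $a\ge0$, the series $F_a(z)=\sum_b\qb{a+b}aZ_{a,b}z^b$ equals $\cD_a(z)/\Pi_a(z)$.
\end{theorem}

\begin{proof}
Let $\mathcal M_a$ be the span of the diagrams that have $JW_a$ at the top and at the bottom. A crossingless diagram between the two projectors with fewer than $a$ through strands has turnbacks at both ends. The puncture can be enclosed by turnbacks at only one end, so the diagram is killed at the other. Hence $\mathcal M_a$ is spanned over $\mathbb Q(q)[x]$ by $D_0,\dots,D_a$. Looking at terms with $a$ through strands shows that these form a basis. By absorption, $Z_{a,b}\in\mathcal M_a$.

For $a\ge1$, let $r,\ell:\mathcal M_a\to\mathcal M_{a-1}$ close the rightmost strand on the far right and the leftmost strand on the far left. Then $rZ_{a,b}=Z_{a-1,b+1}$. The usual partial trace formula gives $\ell Z_{a,b}=-\frac{[a+b+1]}{[a+b]}Z_{a-1,b}$. Therefore
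\begin{equation}\label{recursion}
\begin{aligned}
rF_a(z)&=\frac{F_{a-1}(qz)-F_{a-1}(q^{-1}z)}{z(q^a-q^{-a})},\\
\ell F_a(z)&=\frac{q^{-a-1}F_{a-1}(q^{-1}z)-q^{a+1}F_{a-1}(qz)}{q^a-q^{-a}} .
\end{aligned}
\end{equation}

We next compute $rD_j$. By the single clasp expansion \cite{FK97,Mor17}, $JW_a$ with its bottom right endpoint bent upwards equals $\sum_{i=1}^a\frac{[i]}{[a]}\cup_iJW_{a-1}$. Here $\cup_i$ is a cup joining points $i$ and $i+1$ out of $a+1$. Apply this and its reflection to the two projectors in $rD_j$:
\[
[a]^2\,rD_j=\sum_{i,k=1}^a[i][k]\;JW_{a-1}\cap_k\cup_i\,JW_{a-1}.
\]
At the middle level, $s=a-j$ strands lie to the left of the puncture. The terms with $|i-k|\ge2$ vanish, as in the first paragraph. The term $i=k=s$ has diagram $xD_j$. The other terms with $i,k\le s$ have diagram $D_{j+1}$, and the other terms with $i,k\ge s$ have diagram $D_{j-1}$, with a trivial loop in both cases when $i=k$. Since $[2][i]=[i-1]+[i+1]$, their coefficients telescope:
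\begin{align*}
\sum_{i=1}^{s-1}\bigl(2[i][i+1]-[2][i]^2\bigr)&=[s-1][s],\\
\sum_{i=s+1}^{a}\bigl(2[i-1][i]-[2][i]^2\bigr)&=[s][s+1]-[a][a+1]=-[j][2a-j+1].
\end{align*}
Thus
\begin{equation}\label{rD}
[a]^2\,rD_j=[a-j][a-j-1]D_{j+1}+[a-j]^2xD_j-[j][2a-j+1]D_{j-1}.
\end{equation}
Reflection in a vertical line exchanges $r$ with $\ell$, and $D_j$ with $D_{a-j}$ in $\mathcal M_a$.

The pair $(r,\ell)$ is injective. Indeed, let $\sum c_jx^mD_j$ be the part of highest $x$-degree of an element killed by both maps. By \eqref{rD} we have $c_j=0$ for $j<a$, and by reflection $c_j=0$ for $j>0$. So \eqref{recursion} determines $F_a$ from $F_{a-1}$. Since $Z_{0,b}=S_b(x)$, the theorem holds for $a=0$. It remains to check that $\cD_a/\Pi_a$ satisfies \eqref{recursion}.

By \eqref{rD}, the coefficient of $D_m$ in $r\cD_a(z)$ is
\[
\frac{z^{m-1}}{[a]}\qb{a-1}m\bigl([m]+[a-m]xz-[2a-m]z^2\bigr).
\]
Equivalently,
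\[
r\cD_a(z)=\frac{\phi(q^{-a}z)\cD_{a-1}(qz)-\phi(q^az)\cD_{a-1}(q^{-1}z)}{z(q^a-q^{-a})}.
\]
Reflection sends $\cD_a(z)$ to $z^a\cD_a(z^{-1})$, and $\phi(z^{-1})=z^{-2}\phi(z)$. So the last equation also gives
\[
\ell\cD_a(z)=\frac{q^{-a-1}\phi(q^az)\cD_{a-1}(q^{-1}z)-q^{a+1}\phi(q^{-a}z)\cD_{a-1}(qz)}{q^a-q^{-a}} .
\]
Dividing both equations by $\Pi_a(z)=\phi(q^{-a}z)\Pi_{a-1}(qz)=\phi(q^az)\Pi_{a-1}(q^{-1}z)$ yields \eqref{recursion}.
\end{proof}

\begin{example}
Take $a=n-1$ and specialize $q^2$ to a primitive $n$th root of unity. With $\epsilon=q^{n(n-1)}$ we get $\Pi_{n-1}(z)=1-\epsilon T_n(x)z^n+z^{2n}$. So for $b=kn+j$ with $0\le j<n$, the element $\qb{n-1+b}{n-1}Z_{n-1,b}$ has no pole, and it specializes to
\[
\epsilon^k\qb{n-1}jS_k\bigl(T_n(x)\bigr)D_j .
\]
For $j=0$ the factor $\qb{n-1+b}{n-1}$ specializes to $\epsilon^k$, and we recover the loop identity. For $j\ne0$ the projector $JW_{n-1+b}$ has a pole, and the formula computes the residue of its partial closure.
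\end{example}

\end{document}
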